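\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\comod}{\text{-comod}}

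\begin{document}

\title{Morita rigidity for Landweber exact Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hovey proved that weakly equivalent Hopf algebroids have equivalent categories of comodules, and Hovey and Strickland conjectured the converse. The converse is known for equivalences that are assumed to preserve tensor products. We remove this assumption for the Hopf algebroids of chromatic homotopy theory. Let $p$ be odd, and consider the principal block of comodules over $BP_{*}BP$, or over $E(n)_{*}E(n)$ with $n\geq 2$. We show that any equivalence from this abelian category to the comodules over any flat Hopf algebroid is symmetric monoidal up to a suspension. Thus the conjecture holds, and the abelian category alone determines the stack. At height one the conjecture is false: there is a continuum of inequivalent Hopf algebroids with the comodule category of $E(1)$. For equivalences that commute with suspension we prove the conjecture at every prime and every positive height. It follows that the cobar complex of $BP_{*}BP$, as an associative algebra, determines $BP_{*}BP$ up to weak equivalence among connected Hopf algebroids.
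\end{abstract}

\maketitle

\section*{Introduction}

A commutative ring is the center of its category of modules, so commutative rings have no interesting Morita theory. Hopf algebroids do have one. Hovey~\cite{hovey-morita} showed that a map of Hopf algebroids which is an equivalence of groupoids locally in the flat topology induces an equivalence of comodule categories. Such maps are now called \emph{weak equivalences}. They account for the change of rings theorems of algebraic topology, and two flat Hopf algebroids are joined by a chain of them exactly when they present the same stack~\cite{naumann}.

This is one half of a Morita theorem. The other half should say that there are no other equivalences. Hovey asked whether this is so in~\cite[Section~1]{hovey-chromatic}, and Hovey and Strickland conjectured that flat Hopf algebroids with equivalent comodule categories are weakly equivalent~\cite[Conjecture~6.3]{hovey-strickland}. El Kaoutit and Kowalzig~\cite{elkaoutit-kowalzig} proved this for equivalences that are assumed to be symmetric monoidal. Their theorem is a form of Tannaka duality, like that of Lurie~\cite{lurie}.

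An isomorphism of $\Ext$ groups needs only an equivalence of abelian categories, though, and without the tensor product the problem is quite different. Quasi-coherent sheaves determine a reasonable scheme or algebraic space~\cite{gabriel,calabrese-groechenig}, but this fails once there are stabilizers. Over $\Q$, two points have the same sheaves as the classifying stack of a group of order $2$; see~\cite{brandenburg}. For finite $p$-groups in characteristic $p$ the conjecture is the modular isomorphism problem, which has a negative answer when $p=2$~\cite{gmr}. The stack of formal groups has infinite stabilizers at every point, and in characteristic $p$ they have large pro-$p$ subgroups. So general principles do not decide the conjecture for the Hopf algebroids that motivated it. We decide it for them here, at all odd primes.

Fix a prime $p$ and a height $1\leq n\leq \infty$. Let $E$ be the Johnson--Wilson theory $E(n)$, where $E(\infty)=BP$. Every Landweber exact $BP_{*}$-algebra of height $n$ has the same comodules as $E$, by~\cite[Theorem~C]{hovey-strickland}. Let $\C_{n}$ be the category of $E_{*}E$-comodules concentrated in degrees divisible by $q=2p-2$. The category of all graded comodules is a product of $q$ copies of $\C_{n}$, and we must pass to one copy to avoid counterexamples like the two points above. The category $\C_{n}$ consists of the comodules over an ungraded flat Hopf algebroid $(A_{n},\Gamma_{n})$. Its stack is that of $p$-local formal groups of height at most $n$, with the central automorphisms $\mu_{p-1}$ divided out. We write $\OO(k)$ for the $(-qk)$-fold suspension of $E_{*}$.

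Our main result is proved as Theorem~\ref{thm-rigid}.

\begin{main}\label{main-A}
Let $(B,\Sigma)$ be a flat Hopf algebroid, and let $F\colon \C_{n}\to \Sigma\comod$ be an equivalence of categories. Assume one of the following.
\begin{enumerate}
\item[(a)] The prime $p$ is odd and $2\leq n\leq \infty$.
\item[(b)] There is an invertible $\Sigma$-comodule $L$ and a natural isomorphism $F(\OO(1)\otimes M)\cong L\otimes FM$.
\end{enumerate}
Then $F(\OO(k)\otimes -)$ has a symmetric monoidal structure for some $k$. In particular, $(B,\Sigma)$ is weakly equivalent to $(A_{n},\Gamma_{n})$.
\end{main}

No finiteness condition is imposed on $(B,\Sigma)$. Case~(b), which allows any prime and any positive height, is the case of an equivalence that commutes with suspension.

We also find all the autoequivalences. The next theorem is proved as Theorem~\ref{thm-auto}.

\begin{main}\label{main-B}
For any prime $p$ and any $2\leq n\leq \infty$, every autoequivalence of $\C_{n}$ is isomorphic to $\OO(k)\otimes -$ for a unique integer $k$.
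\end{main}

The restriction on the height in these theorems is sharp. In Theorem~\ref{thm-exotic} we show that the conjecture of Hovey and Strickland fails for $K$-theory.

\begin{main}\label{main-C}
Let $p$ be odd. There is a continuum of flat commutative Hopf algebras over $\Zl$, no two of them weakly equivalent, whose categories of comodules are all equivalent to $\C_{1}$.
\end{main}

Finally, Theorem~\ref{main-A} gives a converse to change of rings at the level of $\Ext$. It says that the Adams--Novikov $E_{2}$-term, with its $A_{\infty}$-structure, remembers the stack of formal groups. We prove it as Theorem~\ref{thm-cobar}, where connected Hopf algebroids are defined.

\begin{main}\label{main-D}
Let $p$ be any prime and let $(B,\Sigma)$ be a connected graded Hopf algebroid. Suppose the cobar complexes of $(B,\Sigma)$ and $(BP_{*},BP_{*}BP)$ are quasi-isomorphic as associative differential bigraded algebras. Then the associated ungraded Hopf algebroids are weakly equivalent.
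\end{main}

Campos, Petersen, Robert-Nicoud and Wierstra~\cite{cprw} proved that associative quasi-isomorphism implies commutative quasi-isomorphism in characteristic zero. Theorem~\ref{main-D} is an integral statement of this type for one particular algebra.

To prove Theorem~\ref{main-A}, we regard $F$ as a second tensor product on $\C_{n}$. We first show that this product passes to the localization $\C_{1}$. There it defines a group law on the set of weights $k$. Theorem~\ref{main-C} shows that this law can be exotic, but $v_{2}$-periodicity keeps it a bounded distance from addition, and the Weierstrass preparation theorem then forces it to be addition. An Artin--Schreier construction identifies the two tensor products on $\C_{1}$. The identification extends to $\C_{n}$ because the locus of height at least two has codimension two.

Some of these ideas have older sources. Extension across codimension two is Hartogs' principle, and its form for $BP$ goes back to the theorems of Conner--Floyd and Hattori--Stong. Our use of the center is close to the theorem of G\'alvez and Whitehouse~\cite{galvez-whitehouse} that central cobordism operations are sums of Adams operations. The proof of Theorem~\ref{main-B} begins by recognizing line bundles, as in Bondal--Orlov~\cite{bondal-orlov}. Theorem~\ref{main-C} uses a $p$-adic version of Franklin's back-and-forth construction~\cite{franklin}.

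Two cases are left open. We do not know whether hypothesis~(b) can be dropped when $p=2$ and $n\geq 2$; the difficulty is that $\Z_{2}[[\Z_{2}^{\times}]]$ is not a domain. We also work at one prime throughout, and make no claim about $MU_{*}MU$ over $\Z$.

\section*{Notation}

Hopf algebroids are commutative and flat, and are ungraded unless we say otherwise. A graded Hopf algebroid $(A,\Gamma)$ concentrated in degrees divisible by $q$ has an associated ungraded Hopf algebroid $(A,\Gamma[w^{\pm 1}])$, in which $w$ records the degree divided by $q$. Its comodules are the graded $\Gamma$-comodules concentrated in degrees divisible by $q$. This construction applied to $(E_{*},E_{*}E)$ is $(A_{n},\Gamma_{n})$.

The ordinary tensor product on $\C_{n}$ is written $\otimes$. A \emph{vector bundle} is an object of $\C_{n}$ that is finitely generated and projective over $E_{*}$. We put $M_{\Q}=M[1/p]$, and call $M$ \emph{torsion} if $M_{\Q}=0$. As usual $I_{h}=(p,v_{1},\dots,v_{h-1})$. We set
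\[
J_{\infty}=v_{1}^{-1}E_{*}/p,\qquad J_{k}=v_{1}^{-k}(E_{*}/p)\subseteq J_{\infty}.
\]
Thus $J_{k}\cong \OO(k)/p$ and $J_{k-1}\subseteq J_{k}$.

The \emph{center} $Z(\C)$ of an additive category is the ring of natural endomorphisms of its identity functor. We write $G=1+p\Z_{p}$, $G_{\Q}=1+p\Zl$, $\gamma=1+p$ and $\Lambda=\Z_{p}[[G]]$. For $\lambda\in\Lambda$, the image of $\lambda$ under the character $g\mapsto g^{k}$ is $\lambda(k)$.

\section{Localization to height one}\label{sec-local}

In this section we collect what we need about $\C_{n}$ and its relation to $\C_{1}$.

Let $\T$ be a hereditary torsion theory, that is, a class closed under subobjects, quotients, extensions and sums. A \emph{$\T$-equivalence} is a map with kernel and cokernel in $\T$. An object $N$ is \emph{local} if $\Hom(-,N)$ inverts $\T$-equivalences, or equivalently if $\Hom(M,N)=\Ext^{1}(M,N)=0$ for all $M\in\T$. The following is~\cite[Lemma~2.4 and Theorem~2.5]{hovey-strickland}, in the case of a flat extension.

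\begin{theorem}[Hovey--Strickland]\label{thm-HS}
Let $(B,\Sigma)$ be a flat Hopf algebroid, let $B'$ be a flat $B$-algebra, and put $\Sigma'=B'\otimes_{B}\Sigma\otimes_{B}B'$. Then $(B',\Sigma')$ is flat, and base change $\Sigma\comod\to\Sigma'\comod$ is localization with respect to its kernel. Its right adjoint identifies $\Sigma'\comod$ with the local objects, and sends an extended comodule $\Sigma'\otimes_{B'}X$ to $\Sigma\otimes_{B}X$.
\end{theorem}

We use four standard facts about $\C_{n}$. For the first three see~\cite{landweber} and~\cite[Theorems~C and~D]{hovey-strickland}, and for the last see~\cite[Section~1.4]{hovey-homotopy}.
\begin{enumerate}
\item[(F1)] Every nonzero comodule has a nonzero primitive.
\item[(F2)] The finitely presented comodules form an abelian subcategory. Each of them has a finite filtration with quotients $\OO(a)/I_{h}$, where $h\leq n$ is finite.
\item[(F3)] The rational comodules form a semisimple category. Its simple objects are the $\OO(k)_{\Q}$, which are distinct and have endomorphism ring $\Q$.
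\item[(F4)] The vector bundles generate $\C_{n}$. In particular, every comodule is the union of its finitely generated subcomodules.
\end{enumerate}
By (F3), $\Hom(\OO(a),\OO(b))$ is $\Zl$ if $a=b$ and is zero otherwise. By (F4) and the Gabriel--Popescu theorem, every comodule is canonically a colimit of vector bundles. This gives the following principle.

\begin{lemma}\label{lem-extend}
Suppose two functors of one or more variables in $\C_{n}$ preserve colimits in each variable. Then a natural transformation between their restrictions to vector bundles extends uniquely to all comodules. The extension of an isomorphism is an isomorphism. \qed
\end{lemma}

From now on $\T\subseteq\C_{n}$ is the class of $v_{1}$-torsion comodules. These are torsion, by (F3). The ring $v_{1}^{-1}E_{*}$ is Landweber exact of height one. So Theorem~\ref{thm-HS} and~\cite[Theorem~C]{hovey-strickland} identify localization with respect to $\T$ with an exact symmetric monoidal functor
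\[
K\colon \C_{n}\longrightarrow\C_{1},\qquad K\OO(k)=\OO(k).
\]

\begin{lemma}\label{lem-basic}
Suppose $n\geq 2$.
\begin{enumerate}
\item[(i)] Vector bundles are local.
\item[(ii)] If $KX\cong J_{0}$, then $\Hom(X,J_{\infty})$ has dimension at most one over $\Fp$. Every nonzero subobject of $J_{\infty}$ contains some $J_{a}$, and $\Hom(J_{a},J_{b})\neq 0$ if and only if $a\leq b$.
\item[(iii)] A comodule is in $\T$ if and only if none of its subquotients is isomorphic to any $J_{a}$. The comodules $\OO(a)/I_{2}$ generate $\T$ as a hereditary torsion theory.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a vector bundle and let $M\in\T$. As $M$ is torsion, $\Hom(M,P)$ and $\Ext^{1}(M,P_{\Q})$ vanish. Multiplication by $v_{1}$ is injective on $P/p$, hence on $P_{\Q}/P$. So $\Hom(M,P_{\Q}/P)=0$, and therefore $\Ext^{1}(M,P)=0$. This proves (i).

The comodule $J_{\infty}$ has no nonzero subobject in $\T$, so $K$ is faithful on maps into it. Since $KJ_{\infty}=E(1)_{*}/p$ has endomorphism ring $\Fp$, we get the first claim of (ii). In particular the primitives of $J_{\infty}$ are $\Fp[v_{1}^{\pm1}]$, and the other claims follow from this and (F1).

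Suppose $M\notin\T$. Divide $M$ by its largest subobject in $\T$ and choose a nonzero primitive. It generates a comodule $\OO(a)/\fa$ that is not in $\T$. If $\fa$ were not contained in $(p)$, then it would contain a power of $p$ by (F3), and its image modulo $p$ would contain a power of $v_{1}$ by (ii). This would put $\OO(a)/\fa$ in $\T$. So $\fa\subseteq(p)$, and $J_{a}$ is a subquotient of $M$. The converse is clear. Lastly, a nonzero object of $\T$ has a nonzero primitive killed by $I_{2}$, obtained from any nonzero primitive by multiplying by powers of $p$ and then of $v_{1}$. This gives the last claim.
\end{proof}

The next lemma will replace the Noetherian property when $n=\infty$.

\begin{lemma}\label{lem-infinite}
Suppose $n=\infty$, and let $\mm=(v_{1},v_{2},\dots)\subseteq J_{0}=BP_{*}/p$. If $X$ is a proper subobject of $J_{\infty}$, then $J_{0}/\mm^{d}$ is a subquotient of $J_{\infty}/X$ for every $d$.
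\end{lemma}

\begin{proof}
We first show that an invariant ideal $\fa\subseteq J_{0}$ which is not contained in $\mm^{k+1}$ contains $v_{1}^{k}$. We may assume that $\fa$ contains a homogeneous element $x$ of $\mm^{k}\setminus\mm^{k+1}$. Let $f(v_{1},v_{2},\dots)$ be the sum of the terms of $x$ of length $k$. The right unit satisfies
\[
\eta_{R}(v_{j})\equiv\sum_{i=1}^{j}v_{i}t_{j-i}^{p^{i}}\pmod{(p)+\mm^{2}}
\]
by~\cite[Section~4.3]{ravenel}. Hence the coefficient of $v_{1}^{k}$ in $\eta_{R}(x)$ is $f(1,t_{1}^{p},t_{2}^{p},\dots)$, which is nonzero. Choose a monomial in the $t_{i}$ that occurs in it. The coefficient of this monomial in $\eta_{R}(x)$ is a nonzero element of $\fa\cap\mm^{k}$ with the same degree as $v_{1}^{k}$. It is therefore a unit multiple of $v_{1}^{k}$.

Now let $Q\geq d$ be a power of $p$, and let $Y\subseteq J_{\infty}$ be the subcomodule $v_{1}^{-(p+1)Q}(v_{1}^{Q},v_{2}^{Q})$. Since $v_{2}^{Q}$ is primitive modulo $(p,v_{1}^{Q})$ and $|v_{2}|=(p+1)|v_{1}|$, there is a surjection of comodules
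\[
Y\longrightarrow J_{0}/\mm^{d},\qquad v_{1}^{-(p+1)Q}(xv_{2}^{Q}+zv_{1}^{Q})\longmapsto x.
\]
Suppose that some element of $X\cap Y$ has nonzero image. Then $x$ has a term of length less than $d$. This term is not divisible by $v_{1}^{Q}$, so $xv_{2}^{Q}+zv_{1}^{Q}$ is not in $\mm^{Q+d}$. By the first paragraph, the invariant ideal $v_{1}^{(p+1)Q}X\cap J_{0}$ contains $v_{1}^{Q+d}$, so $X$ contains $v_{1}^{d-pQ}$. As $X$ is proper, this is false for large $Q$. For such $Q$, the comodule $J_{0}/\mm^{d}$ is a quotient of $Y/(X\cap Y)$.
\end{proof}

\section{Comodules of height one}\label{sec-one}

Here we describe $\C_{1}$ concretely and prove Theorem~\ref{main-C}.

Taking the part in degree zero identifies $\C_{1}$, as a symmetric monoidal category, with the comodules over the Hopf algebra
\[
H=E(1)_{0}E(1)=\{f\in\Q[w^{\pm1}] : f(G)\subseteq\Z_{p}\}
\]
over $\Zl$; see~\cite{ahs,ccw}. Let $\Omega$ be the forgetful functor to $\Zl$-modules. Evaluation at $g\in G_{\Q}$ defines an Adams operation $\psi^{g}\in Z(\C_{1})$. We normalize $w$ so that $\psi^{g}$ acts on $\OO(k)$ by $g^{k}$.

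For a finite set $D\subseteq\Z$, let $P_{D}\subseteq\Q^{D}$ be the $\Zl$-span of the vectors $(g^{k})_{k\in D}$ for $g\in G_{\Q}$. This is a local ring, and $H$ is the union of the dual coalgebras $\Hom(P_{D},\Zl)$. It follows that a linear map between comodules is a comodule map as soon as it commutes with the $\psi^{g}$. By Mahler's theorem, $H/p^{m}$ is the ring of continuous functions from $G$ to $\Z/p^{m}$. So the torsion comodules are the discrete $p$-power torsion $G$-modules. The only simple one is $\OO(0)/p$.

We call the vector bundles in $\C_{1}$ \emph{lattices}. The \emph{weights} of a lattice $M$ are the integers $k$ such that $\OO(k)_{\Q}$ occurs in $M_{\Q}$. The lattices of rank one are the $\OO(k)$, and every lattice is an iterated extension of these. Each $P_{D}$ is a lattice, and $\Omega M=\Hom(P_{D},M)$ when the weights of $M$ lie in $D$.

\begin{lemma}\label{lem-center}
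An element $z\in Z(\C_{n})$ is determined by the scalars $z(k)$ by which it acts on the $\OO(k)$. If $p$ is odd and $z\neq0$, then $z(k)=0$ for only finitely many $k$. In particular, $Z(\C_{n})$ is a domain when $p$ is odd.
\end{lemma}

\begin{proof}
The first claim follows from (F3) and (F4), since a vector bundle embeds in its rationalization. The element $z$ descends to $\C_{1}$, and its action on the modules $\Z/p^{m}[G/G']$, for $G'$ open, defines $\lambda\in\Lambda$ with $z(k)=\lambda(k)$. If $p$ is odd, then $\Lambda=\Z_{p}[[T]]$ and $\lambda(k)$ is the value of $\lambda$ at $\gamma^{k}-1$. A nonzero power series has finitely many zeros in $p\Z_{p}$, by Weierstrass preparation.
\end{proof}

\begin{lemma}\label{lem-fiber}
Let $\Omega'$ be an exact functor from lattices to finite free $\Zl$-modules, and suppose that every $\Omega'\OO(k)$ has rank one. Then $\Omega'$ is isomorphic to $\Omega$.
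\end{lemma}

\begin{proof}
By exactness $\Omega'$ preserves ranks. The ring $P_{D}=\End(P_{D})$ acts on $\Omega'P_{D}$. Choose $k\in D$, and let $\fa$ be the kernel of $P_{D}\to\OO(k)$. Generators of $\fa$ give a surjection of lattices $P_{D}^{r}\to\fa$. Hence $\Omega'P_{D}/\fa\,\Omega'P_{D}=\Omega'\OO(k)$ is cyclic. By Nakayama's lemma and a count of ranks, $\Omega'P_{D}$ is free of rank one over $P_{D}$.

Let $D$ run through the intervals $[-m,m]$. The maps between the modules $\Omega'P_{D}$ are onto, and any lift of a generator is a generator because the rings are local. So we can choose compatible generators $\xi_{D}$. Sending $f\in\Hom(P_{D},M)$ to $(\Omega'f)(\xi_{D})$ defines a natural map $\Omega M\to\Omega'M$. It is onto for $M=P_{D}$, so it is onto for every lattice. It is then an isomorphism because the ranks agree.
\end{proof}

Suppose now that $p$ is odd, and let $S$ be a countable group with $\Z\subseteq S\subseteq\Z_{p}$. An element $f=\sum c_{s}w^{s}$ of the group algebra $\Q[S]$ defines a function $g\mapsto\sum c_{s}g^{s}$ on $G$. We put
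\[
H_{S}=\{f\in\Q[S] : f(G)\subseteq\Z_{p}\},
\]
so that $H_{\Z}=H$. The following theorem implies Theorem~\ref{main-C}, because the subrings of $\Zl$ form a continuum of pairwise nonisomorphic groups.

\begin{theorem}\label{thm-exotic}
The ring $H_{S}$ is a flat Hopf algebra over $\Zl$, and it is isomorphic to $H$ as a coalgebra. If $H_{S}$ and $H_{S'}$ are weakly equivalent, then $S\cong S'$.
\end{theorem}

\begin{proof}
Put $x_{s}=\gamma^{s}-1$. Then $\sum c_{s}w^{s}$ lies in $H_{S}$ if and only if
\begin{equation}\label{eq-integral}
\sum c_{s}\lambda(x_{s})\in\Z_{p}\quad\text{for every power series }\lambda\in\Z_{p}[[T]].
\end{equation}
So the elements of $H_{S}$ supported on a finite set $D\subseteq S$ are the rational points of the dual of the image of $\Z_{p}[[T]]$ in $\Z_{p}^{D}$. This image is a subring of finite index, so these elements form a coalgebra that spans $\Q^{D}$. It is clear that $H_{S}$ is closed under products and the antipode. Hence it is a flat Hopf algebra with rationalization $\Q[S]$. Its rational comodules are the $S$-graded vector spaces, whose Picard group is $S$. Weak equivalences are symmetric monoidal on comodules, so they preserve this group.

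The sets $X=\{x_{k}:k\in\Z\}$ and $X'=\{x_{s}:s\in S\}$ are countable and dense in $p\Z_{p}$. We will construct $\varphi\in T+pT\Z_{p}[[T]]$ with $\varphi(X)=X'$. Substitution of any series of this form is an automorphism of $\Z_{p}[[T]]$ and a homeomorphism of $p\Z_{p}$. We may then define a bijection $\sigma\colon\Z\to S$ by $\varphi(x_{k})=x_{\sigma(k)}$. By~\eqref{eq-integral}, the coalgebra isomorphism $w^{k}\mapsto w^{\sigma(k)}$ carries $H$ onto $H_{S}$.

Start with $\varphi_{0}=T$ and $X_{0}=\{0\}$. Suppose we have a polynomial $\varphi_{j}$ and a finite set $X_{j}\subseteq X$ with $\varphi_{j}(X_{j})\subseteq X'$. Put $g_{j}=\prod_{u\in X_{j}}(T-u)$. We take $\varphi_{j+1}=\varphi_{j}+ag_{j}$ and $X_{j+1}=X_{j}\cup\{x\}$, with $a\in p^{j+1}\Z_{p}$ and $x\in X$ chosen as follows. If $j$ is even, let $x$ be the first element of $X\setminus X_{j}$ in a fixed enumeration. The set $\varphi_{j}(x)+p^{j+1}g_{j}(x)\Z_{p}$ is open, so some $a$ gives $\varphi_{j+1}(x)\in X'$. If $j$ is odd, let $x'$ be the first element of $X'\setminus\varphi_{j}(X_{j})$. Then $g_{j}$ does not vanish at $\varphi_{j}^{-1}(x')$. For $x\in X$ close enough to this point, $a=(x'-\varphi_{j}(x))/g_{j}(x)$ lies in $p^{j+1}\Z_{p}$, and $\varphi_{j+1}(x)=x'$. The limit of the $\varphi_{j}$ is the required series.
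\end{proof}

With $S=\Z$ we can arrange that $\sigma(0)=0$ and $\sigma(1)\neq1$. So Theorem~\ref{main-B} also fails at height one.

\section{Autoequivalences}\label{sec-auto}

We now prove Theorem~\ref{main-B}. What changes above height one is that $v_{1}$ is no longer invertible, so it orders the weights.

\begin{theorem}\label{thm-auto}
If $2\leq n\leq\infty$, every autoequivalence $\Phi$ of $\C_{n}$ is isomorphic to $\OO(k)\otimes-$ for a unique $k$.
\end{theorem}

\begin{proof}
The comodule $X=\Phi\OO(a)$ is finitely presented and torsion-free, and $X_{\Q}$ is simple. So $KX\cong\OO(b)$ for some $b$. Since $\OO(b)$ is local, we get an embedding $X\subseteq\OO(b)$ with quotient in $\T$.

Suppose this embedding is proper. Then the kernel $N$ of $X/p\to J_{b}$ is nonzero, since it is the part of $\OO(b)/X$ killed by $p$. It is finitely generated and in $\T$, so it is killed by some $v_{1}^{m}$. As $v_{1}$ acts injectively on $J_{b}$, the nonzero subcomodule $v_{1}^{m}(X/p)$ meets $N$ trivially. But $X/p=\Phi J_{a}$, and any two nonzero subobjects of $J_{a}$ intersect. Hence $X=\OO(b)$.

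Thus $\Phi$ permutes the $\OO(a)$. The permutation preserves the order of $\Z$ by Lemma~\ref{lem-basic}(ii), so it is a translation. After a twist, we can assume that $\Phi\OO(a)\cong\OO(a)$ for all $a$.

By Lemma~\ref{lem-basic}(iii), $\Phi$ and its inverse preserve $\T$. So $\Phi$ preserves local objects and induces an autoequivalence $\Phi_{1}$ of $\C_{1}$. Lemma~\ref{lem-fiber} gives an isomorphism $\Omega\cong\Omega\Phi_{1}$ on lattices. We have $\Phi_{1}(\psi^{g}_{M})=\psi^{g}_{\Phi_{1}M}$, since both act by $g^{k}$ in weight $k$. By naturality our isomorphism commutes with Adams operations, so it is an isomorphism of comodules $M\cong\Phi_{1}M$. Now $K$ is fully faithful on local objects, so $\Phi$ is isomorphic to the identity on vector bundles. Lemma~\ref{lem-extend} finishes the proof, as the uniqueness of $k$ is clear.
\end{proof}

\section{A second tensor product}\label{sec-second}

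In this section and the next two, $F\colon\C_{n}\to\Sigma\comod$ is an equivalence satisfying (a) or (b) of Theorem~\ref{main-A}. We transport the tensor product of $\Sigma$-comodules to $\C_{n}$ and call it $\boxtimes$. We write $\one$ for its unit, and $UM$ for the $B$-module underlying $FM$. Our aim in this section is to show that $\boxtimes$ descends to $\C_{1}$.

The functor $U$ is exact and faithful, preserves colimits, and takes $\boxtimes$ to $\otimes_{B}$. An object $M$ is finitely presented if and only if $UM$ is, by~\cite[Proposition~1.3.3]{hovey-homotopy}. By (F4) the same is true of finite generation. In particular $\one$ is finitely presented.

An \emph{ideal} will mean a subobject of $\one$. For an ideal $I$, we write $IM$ for the image of $I\boxtimes M\to M$. The class of objects killed by $I$ is closed under subquotients and sums. If $M$ is finitely generated, the annihilator and the Fitting ideals of $UM$ commute with flat base change. They are therefore invariant, and they define ideals $\Ann M$ and $\Fit_{r}M$.

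\begin{lemma}\label{lem-unit}
For some $k$ there is an embedding $\one\subseteq\OO(k)$ with quotient in $\T$.
\end{lemma}

\begin{proof}
The torsion subobject of $\one$ kills every vector bundle. So it kills every object, including $\one$, and it is zero.

There is an injective ring map $\End(\one)\to Z(\C_{n})$ that sends $f$ to $f\boxtimes-$. In case~(a), Lemma~\ref{lem-center} shows that $\End(\one)$ is a domain. In case~(b) we have $\OO(k+1)\cong F^{-1}L\boxtimes\OO(k)$. So $f$ acts on all the $\OO(k)$ by the same scalar, and $\End(\one)=\Zl$. In both cases $\End(\one_{\Q})=\End(\one)\otimes\Q$ is a domain, so $\one_{\Q}$ is simple by (F3). Hence $K\one$ is a lattice of rank one, say $\OO(k)$. The lemma follows because $\OO(k)$ is local.
\end{proof}

We replace $F$ by $F(\OO(k)\otimes-)$, and so assume from now on that $k=0$.

\begin{proposition}\label{prop-support}
Suppose $n\geq2$. There is a prime ideal $y$ of $B$ such that $(UM)_{y}=0$ if and only if $M\in\T$.
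\end{proposition}

\begin{proof}
Let $\fa_{a}=\Ann J_{a}$. These ideals increase as $a$ decreases. Their union $\pp$ is a proper ideal containing $p\one$. Since $\one_{\Q}$ is simple, every nonzero ideal contains some $p^{m}\one$. So $\Ann\OO(a)=0$, and therefore $\Fit_{0}\OO(a)=0$. Over $B/p$, the zeroth Fitting ideal of $UJ_{a}$ thus vanishes, and it contains a power of the annihilator. Hence each $\fa_{a}$ is nilpotent modulo $p$.

We claim that $\pp$ is finitely generated. If $n$ is finite, this holds because $E_{*}$ is Noetherian. Suppose $n=\infty$. By nilpotence, $\fa_{a}J_{\infty}$ is a proper subobject of $J_{\infty}$. Lemma~\ref{lem-infinite} shows that $\fa_{a}$ kills every $J_{0}/\mm^{d}$, so it kills $J_{0}$. Hence $\pp$ lies in the kernel of $\one\to J_{0}$. Conversely, this kernel kills the image of $\one$ in $J_{0}$, which is nonzero and so contains some $J_{b}$. Thus $\pp$ equals this kernel, and the claim follows from (F2). In particular, $\pp$ is nilpotent modulo $p$.

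Suppose $I$ and $I'$ are finitely generated ideals with $II'\subseteq\pp$. Then $II'J_{a}=0$ for some $a$. Either $I'J_{a}=0$, or else $I'J_{a}$ contains some $J_{b}$, which $I$ kills. So one of $I$ and $I'$ lies in $\pp$. It follows that the constructible subsets $V(U\pp)\setminus V(UI)$ of $\Spec B$, for $I\not\subseteq\pp$ finitely generated, are nonempty and closed under finite intersections. By compactness of the constructible topology they have a common point $y$. An arbitrary ideal $I$ then satisfies $UI\subseteq y$ if and only if $I\subseteq\pp$.

Let $M$ be finitely generated and killed by $\pp$. Each Fitting ideal of $UM$ over $B/U\pp$ either is zero or becomes the unit ideal at $y$. So $(UM)_{y}$ is free over $(B/U\pp)_{y}$, and we let $\rho(M)$ be its rank. A finitely presented torsion object $M$ has the finite filtration $\pp^{j}M$, whose quotients are finitely presented and killed by $\pp$. By d\'evissage, $\rho$ extends to a function on such objects that is additive on short exact sequences. It is nonnegative, and $\rho(M)=0$ if and only if $(UM)_{y}=0$.

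For finite $1\leq h\leq n$, put $\rho_{h}(a)=\rho(\OO(a)/I_{h})$ and $d_{h}=|v_{h}|/q$. Then
\begin{equation}\label{eq-rho}
\rho_{h+1}(a)=\rho_{h}(a)-\rho_{h}(a-d_{h})\qquad(h<n).
\end{equation}
We have $\rho_{1}(a)>0$ for all $a$, because $U\fa_{a}\subseteq y$. As $\rho_{1}$ is nondecreasing, it is constant for $a\ll0$. So $\rho_{2}(a)=0$ for $a\ll0$. We claim that $\rho_{2}$ vanishes identically. If not, let $a$ be least with $\rho_{2}(a)>0$. By~\eqref{eq-rho} and induction, for all $h\geq2$ the function $\rho_{h}$ vanishes below $a$ and $\rho_{h}(a)=\rho_{2}(a)$. If $n$ is finite, this contradicts the periodicity $\rho_{n}(a)=\rho_{n}(a-d_{n})$.

If $n=\infty$, it shows that the maps $\OO(a)/I_{h}\to\OO(a)/I_{h+1}$ for $h\geq2$ become isomorphisms of nonzero modules at $y$. So the simple object $N=\OO(a)/I_{\infty}$ has $(UN)_{y}\neq0$, and $\Ann N\subseteq\pp$. If an ideal $I$ strictly contains $\pp$, then $IN=N$. Nakayama's lemma gives $I+\Ann N=\one$, so $I=\one$. Thus $\one/\pp$ is simple and finitely presented. By (F2), $\C_{\infty}$ has no such object. This proves the claim.

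The kernel of $M\mapsto(UM)_{y}$ is therefore a hereditary torsion theory that contains every $\OO(a)/I_{2}$ and no $J_{a}$. It is $\T$, by Lemma~\ref{lem-basic}(iii).
\end{proof}

Put $B'=B_{y}$ if $n\geq2$, and $B'=B$ if $n=1$. Theorem~\ref{thm-HS} identifies $\C_{1}$ with the comodules over the flat Hopf algebroid $(B',\Sigma')$. So $\C_{1}$ also has a second tensor product $\boxtimes$, and $K$ is symmetric monoidal for it. Its unit is $K\one=\OO(0)$.

\begin{lemma}\label{lem-unit-local}
In $\C_{n}$ we have $\one=\OO(0)$.
\end{lemma}

\begin{proof}
The right adjoint of $K$ is lax monoidal for $\boxtimes$. Hence the localization $\OO(0)$ of $\one$ is an algebra, and every local object is naturally a module over it. So the map $M=\one\boxtimes M\to\OO(0)\boxtimes M$ has a natural retraction when $M$ is a vector bundle. By Lemma~\ref{lem-extend}, it has one for all $M$. Taking $M=\one$ shows that $\one$ is a summand of $\OO(0)$. The complement is torsion, so it is zero.
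\end{proof}

\section{The tensor product at height one}\label{sec-compare}

The purpose of this section is to identify the two tensor products on $\C_{1}$. We write $U'$ for the forgetful functor from $\C_{1}$ to $B'$-modules. The ring $B'$ is torsion-free, $B'/p\neq0$, and the only ideals of the unit are $0$ and the $p^{m}\one$. An object of length $r$ that is killed by $p$ is an iterated extension of copies of $\one/p$, so $U'$ takes it to a free $B'/p$-module of rank $r$.

\begin{lemma}\label{lem-projective}
If $M$ is a lattice of rank $r$, then $U'M$ is projective of rank $r$.
\end{lemma}

\begin{proof}
The module $U'M$ is finitely presented and torsion-free, and it is free of rank $r$ modulo $p$. By Nakayama's lemma it is free of rank $r$ at any prime containing $p$. Each of its Fitting ideals is $0$ or $p^{m}B'$, and so is determined by its localization at such a prime. Hence $\Fit_{r-1}=0$ and $\Fit_{r}=B'$.
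\end{proof}

So lattices are closed under $\boxtimes$, and the $\OO(a)$ are the invertible objects. We obtain an abelian group law $*$ on the set $\Z$, with identity $0$, such that $\OO(a)\boxtimes\OO(b)\cong\OO(a*b)$ in $\C_{1}$. In the examples of Theorem~\ref{thm-exotic} this group would be $S$.

\begin{proposition}\label{prop-add}
We have $a*b=a+b$.
\end{proposition}

\begin{proof}
In case~(b), the functor $\OO(1)\otimes-$ on $\C_{1}$ is $\boxtimes$-multiplication by some object. Evaluating at the unit shows that this object is $\OO(1)$. So $1*a=a+1$ for all $a$, which suffices.

Assume~(a) and fix $b$. We work in $\C_{n}$. Choose a negative integer $c\leq b$, and let $I$ be the subobject $(p,v_{1}^{-c})$ of $\OO(0)$. By Lemma~\ref{lem-unit-local} it is an ideal, and $I/p\one=J_{c}$. There are two maps $J_{c}\boxtimes J_{a}\to J_{\infty}$. The first is induced by the action of $I$ on $J_{a}$, and its image is $IJ_{a}$. The second is
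\[
J_{c}\boxtimes J_{a}\longrightarrow J_{b}\boxtimes J_{a}\longrightarrow J_{a*b}\subseteq J_{\infty},
\]
where the middle arrow is the reduction of the localization $\OO(b)\boxtimes\OO(a)\to\OO(a*b)$. The second map is a $\T$-equivalence, so it is nonzero. By Lemma~\ref{lem-basic}(ii), the first map is a scalar multiple of it. Therefore
\begin{equation}\label{eq-contain}
IJ_{a}\subseteq J_{a*b}.
\end{equation}

Choose a power $Q$ of $p$ with $Q>-c$. The ideal $I$ does not kill $J_{0}/J_{-Q}=\one/(p,v_{1}^{Q})$. If $a'=(p+1)Qt$ with $t\geq0$, then multiplication by $v_{2}^{Qt}$ embeds $J_{0}/J_{-Q}$ in $J_{a'}/J_{a'-Q}$. So $I$ does not kill the latter object either. By~\eqref{eq-contain}, $a*b>a'-Q$ whenever $a\geq a'$. It follows that
\[
a*b>a-(p+2)Q\qquad\text{for all }a\geq0.
\]
The same argument applies to the $*$-inverse of $b$, with $a*b$ in place of $a$. Thus $a*b-a$ is bounded above as well as below for large $a$. It therefore takes some value $m$ infinitely often.

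Transporting $\psi^{\gamma}$ along the autoequivalence $-\boxtimes\OO(b)$ of $\C_{1}$ gives $z\in Z(\C_{1})$ with $z(a)=\gamma^{a*b}$. The element $z-\gamma^{m}\psi^{\gamma}$ vanishes at infinitely many weights, so it is zero by Lemma~\ref{lem-center}. Hence $a*b=a+m$ for all $a$. Setting $a=0$ gives $m=b$.
\end{proof}

It follows that $\psi^{g}_{M\boxtimes N}=\psi^{g}_{M}\boxtimes\psi^{g}_{N}$. Indeed, for lattices this can be checked rationally, and then Lemma~\ref{lem-extend} applies. So $G$ acts on torsion objects compatibly with $\boxtimes$. It acts $B'$-linearly on their images under $U'$, and it acts on torsion $\boxtimes$-algebras by algebra automorphisms. If $M$ is finitely generated and torsion, its fixed subobject is $(\Omega M)^{G}\otimes_{\Zl}\one$. As $U'$ is exact, we get
\begin{equation}\label{eq-fixed}
(U'M)^{G}=(\Omega M)^{G}\otimes_{\Zl}B'.
\end{equation}

Choose open subgroups $G=G_{0}\supset G_{1}\supset\cdots$ with trivial intersection, each of index $p$ in the one before.

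\begin{lemma}\label{lem-tower}
There are commutative $\boxtimes$-algebras $\one/p=R_{0}\subseteq R_{1}\subseteq\cdots$ in $\C_{1}$ such that $G_{j}$ acts trivially on $R_{j}$, and $U'R_{j}$ is a Galois extension of $B'/p$ with group $G/G_{j}$.
\end{lemma}

\begin{proof}
Suppose we have constructed $R_{j}$. Its length is $|G/G_{j}|$. The norm element of $\Fp[G/G_{j}]$ acts nontrivially on it, because the trace of a Galois extension is onto. Hence $\Omega R_{j}$ is free of rank one over $\Fp[G/G_{j}]$. We identify it with the module of functions $G/G_{j}\to\Fp$, in such a way that the unit of $R_{j}$ is the constant function $1$.

Let $\chi\colon G_{j}\to\Fp$ be a character with kernel $G_{j+1}$. Choose a function $f$ on $G$ with $f(gh)=f(g)+\chi(h)$ for $h\in G_{j}$. Since $G$ is abelian, $f$ and $\Omega R_{j}$ span a $G$-module. This gives an extension
\[
0\longrightarrow R_{j}\longrightarrow W\longrightarrow\one/p\longrightarrow0.
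\]
If $t\in U'W$ lifts $1$, then $ht=t+\chi(h)$ for $h\in G_{j}$.

Form the $\boxtimes$-algebra $P=R_{j}\boxtimes_{\Sym R_{j}}\Sym W$. Then $U'P$ is the polynomial ring $(U'R_{j})[t]$. The coaction sends $t$ to $1\otimes t+c$ for some $c\in\Sigma'\otimes U'R_{j}$, so it sends $t^{p}-t$ to $1\otimes(t^{p}-t)+c^{p}-c$. Thus $U'R_{j}$ and $t^{p}-t$ span a subcomodule. It is another extension of $\one/p$ by $R_{j}$, and $G_{j}$ acts trivially on it. This extension splits, because $\Omega R_{j}$ is injective over $\Fp[G/G_{j}]$. So there is an element $u\in U'R_{j}$ such that $t^{p}-t-u$ is primitive.

Let $R_{j+1}$ be the quotient of $P$ by this primitive. Then $U'R_{j+1}$ is finite \'etale of rank $|G/G_{j+1}|$ over $B'/p$, and $G_{j+1}$ acts trivially on it. The group $G/G_{j+1}$ acts freely on its geometric points: elements outside $G_{j}$ already move every geometric point of $U'R_{j}$, and the remaining nontrivial elements translate $t$. Hence the extension is Galois.
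\end{proof}

\begin{proposition}\label{prop-height-one}
The identity functor of $\C_{1}$ has the structure of a symmetric monoidal equivalence between $\otimes$ and $\boxtimes$.
\end{proposition}

\begin{proof}
Finite \'etale algebras and their maps lift uniquely along nilpotent thickenings. A comodule algebra structure is a descent datum, so it lifts too. We thus get compatible $\boxtimes$-algebras $R_{j,m}$ lifting $R_{j}$, with $U'R_{j,m}$ finite \'etale over $B'/p^{m}$. By uniqueness of lifts, $G_{j}$ acts trivially on $R_{j,m}$, and $U'R_{j,m}$ is Galois with group $G/G_{j}$.

Given a lattice $M$, choose $j$ so that $G_{j}$ acts trivially on $M/p^{m}$, and put
\[
\Omega_{m}M=\Hom(\one,R_{j,m}\boxtimes M)=\bigl(\Omega(R_{j,m}\boxtimes M)\bigr)^{G}.
\]
Galois descent and~\eqref{eq-fixed} show that the natural map
\[
\Omega_{m}M\otimes_{\Z/p^{m}}U'R_{j,m}\longrightarrow U'R_{j,m}\otimes_{B'}U'M
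\]
is an isomorphism. The ring $U'R_{j,m}$ is faithfully flat over $\Z/p^{m}$. So by Lemma~\ref{lem-projective}, $\Omega_{m}M$ is free over $\Z/p^{m}$ of the same rank as $M$. For the same reason $\Omega_{m}$ is independent of $j$, exact, and compatible with reduction in $m$, and the multiplication of $R_{j,m}$ makes it symmetric monoidal for $\boxtimes$. The limit $\widehat{\Omega}$ is an exact symmetric monoidal functor from lattices to finite free $\Z_{p}$-modules, and it preserves ranks.

We now descend to $\Zl$. Choose a generator $e$ of $\widehat{\Omega}\OO(1)$. By Proposition~\ref{prop-add} we may identify $\OO(k)$ with $\OO(1)^{\boxtimes k}$, so $e^{k}$ generates $\widehat{\Omega}\OO(k)$. The images of the $e^{k}$ under all maps $\OO(k)\to M$ span a $\Q$-structure on $(\widehat{\Omega}M)_{\Q}$, by (F3). These $\Q$-structures are natural and compatible with $\boxtimes$. Let $\Omega'M$ be the intersection of this $\Q$-structure with $\widehat{\Omega}M$. Then $\Omega'M\otimes\Z_{p}=\widehat{\Omega}M$, so $\Omega'$ is exact and symmetric monoidal for $\boxtimes$.

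Lemma~\ref{lem-fiber} says that $\Omega'\cong\Omega$. So on lattices we have coherent natural isomorphisms
\[
\Omega(M\boxtimes N)\cong\Omega M\otimes\Omega N=\Omega(M\otimes N).
\]
By naturality they carry $\psi^{g}\boxtimes\psi^{g}$ to $\psi^{g}\otimes\psi^{g}$. That is, they commute with Adams operations, so they are isomorphisms of comodules. They extend to $\C_{1}$, along with their coherence, by Lemma~\ref{lem-extend}.
\end{proof}

\section{Equivalences are monoidal}\label{sec-monoidal}

It remains to lift the comparison of tensor products from $\C_{1}$ to $\C_{n}$. We do not know that $\Sigma\comod$ is generated by flat comodules, so we test against the single faithfully flat comodule $\Sigma$. The result is Theorem~\ref{main-A}.

\begin{theorem}\label{thm-rigid}
Let $F\colon\C_{n}\to\Sigma\comod$ be an equivalence satisfying \textup{(a)} or \textup{(b)} of Theorem~\ref{main-A}. Then $F(\OO(k)\otimes-)$ is symmetric monoidal for some $k$, and $(B,\Sigma)$ is weakly equivalent to $(A_{n},\Gamma_{n})$.
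\end{theorem}

\begin{proof}
By~\cite[Theorem~A]{elkaoutit-kowalzig}, flat Hopf algebroids whose comodule categories are symmetric monoidally equivalent are weakly equivalent. So we need only prove the first claim. We keep the normalization $\one=\OO(0)$. Proposition~\ref{prop-height-one} settles the case $n=1$, so let $n\geq2$.

If $M$ and $N$ are vector bundles, then $M\otimes N$ is local. So the isomorphism of Proposition~\ref{prop-height-one} lifts uniquely to a map
\[
\mu_{M,N}\colon M\boxtimes N\longrightarrow M\otimes N,
\]
and the isomorphism of units lifts in the same way. By Lemma~\ref{lem-extend}, $\mu$ extends to all $M$ and $N$, and $K\mu$ is still the given isomorphism. The unit, symmetry and associativity diagrams commute on vector bundles, since they commute after applying $K$ and their targets are local. Hence they commute in general. We must show that the $\T$-equivalence $\mu$ is an isomorphism.

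Let $V=F^{-1}\Sigma$. We claim that $V\boxtimes N$ is local whenever $N$ is. Every $\Sigma'$-comodule is the kernel of a map of extended comodules. So by Theorem~\ref{thm-HS}, $FN$ is the kernel of a map between comodules $\Sigma\otimes_{B}X$ in which $X$ is a $B'$-module. The tensor product of such a comodule with any comodule $Y$ is the extended comodule on $X\otimes_{B}Y$, by~\cite[Lemma~1.1.5]{hovey-homotopy}. This is again local. Since $\Sigma$ is flat, $V\boxtimes N$ is the kernel of a map of local objects, which proves the claim.

In particular $V=V\boxtimes\one$ is local. If $N$ is a vector bundle, then $V\otimes N$ is local as well, because tensoring with the dual of $N$ preserves $\T$-equivalences. Thus $\mu_{V,N}$ is a $\T$-equivalence between local objects, and so is an isomorphism. By Lemma~\ref{lem-extend}, $\mu_{V,N}$ is an isomorphism for all $N$.

Now let $M$ and $N$ be arbitrary. The comodule $F(V\boxtimes M)$ is extended from the $B$-module $UM$. A free presentation of $UM$ therefore exhibits $V\boxtimes M$ as the cokernel of a map between sums of copies of $V$. Hence $\mu_{V\boxtimes M,N}$ is an isomorphism. Associativity and naturality give
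\[
\mu_{V,M\otimes N}\circ(V\boxtimes\mu_{M,N})=(\mu_{V,M}\otimes N)\circ\mu_{V\boxtimes M,N}.
\]
Three of these four maps are known to be isomorphisms, so $V\boxtimes\mu_{M,N}$ is one too. As $\Sigma$ is faithfully flat over $B$, the map $\mu_{M,N}$ is an isomorphism.
\end{proof}

\section{Cobar complexes}\label{sec-cobar}

We end by deducing Theorem~\ref{main-D}. Call a graded Hopf algebroid $(B,\Sigma)$ \emph{connected} if it is concentrated in nonnegative degrees divisible by $q$, if $B_{0}=\Sigma_{0}=\Zl$, and if $\Sigma$ is a free $B$-module with finitely many generators in each degree. The pair $(BP_{*},BP_{*}BP)$ is an example. The cobar complex of $(B,\Sigma)$ is an associative differential bigraded algebra under concatenation~\cite[Appendix~1]{ravenel}.

\begin{theorem}\label{thm-cobar}
Suppose $(B,\Sigma)$ is connected, and its cobar complex is joined to that of $(BP_{*},BP_{*}BP)$ by a chain of quasi-isomorphisms of associative differential bigraded algebras. Then $(B,\Sigma[w^{\pm1}])$ is weakly equivalent to $(A_{\infty},\Gamma_{\infty})$.
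\end{theorem}

\begin{proof}
Let $\mathcal{A}$ be the category of $\Sigma[w^{\pm1}]$-comodules, and let $\V$ consist of those that are finite free over $B$. In a nonzero object of $\V$, a generator of lowest degree is primitive. So $\V$ is the closure under extensions of the suspensions $B(k)$. It is also closed under kernels of epimorphisms, since finitely generated graded projective $B$-modules are free. The comodule $\Sigma$ is the union of its subcomodules generated in bounded degrees, and these lie in $\V$. So $\V$ generates $\mathcal{A}$ by~\cite[Proposition~1.4.4]{hovey-homotopy}.

By the Gabriel--Popescu theorem in the form given in~\cite{lowen}, $\mathcal{A}$ is the category of additive sheaves on $\V$ for the topology of jointly epimorphic families. As the objects of $\V$ are finitely generated, this topology is generated by the epimorphisms in the short exact sequences of $\V$. Thus $\mathcal{A}$ and its suspension functor are determined by the exact category $\V$ and its suspension functor.

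On the other hand, the cobar complex is the derived graded endomorphism algebra of $B$. So the thick subcategory of the derived category of $\mathcal{A}$ generated by the $B(k)$ is the category of perfect bigraded modules over the cobar complex~\cite{keller}. In it, $\V$ is the closure under extensions of the internal suspensions of the free module. The short exact sequences of $\V$ are given by the triangles with all three terms in $\V$.

The hypothesis therefore yields an equivalence $\C_{\infty}\simeq\mathcal{A}$ that commutes with suspension. Case~(b) of Theorem~\ref{thm-rigid} completes the proof.
\end{proof}

\end{document}
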